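\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MDol}{\mathcal{M}_{\operatorname{Dol}}}
\newcommand{\MB}{\mathcal{M}_{\operatorname{B}}}
\newcommand{\Dual}{\lvert\mathcal{D}\partial\mathcal{M}_{\operatorname{B}}\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{\textsc{A short topological proof of the Geometric P=W conjecture,
rank three $\widetilde{E}_6$ case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eper and Szab\'o on the Geometric P=W
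conjecture for rank $3$ harmonic bundles on the sphere with three punctures.
We replace asymptotic analysis by two topological observations, and use only
that the non-abelian Hodge correspondence is a homeomorphism.
The proof applies to all parabolic weights of full flags, generic or not.
\end{abstract}

\section{Introduction and statement of the main result}

Two complex surfaces are attached in rank $3$ to the projective line with three
marked points. One is the Dolbeault moduli space $\MDol$ of stable, strongly
parabolic Higgs bundles with given weights. The other is the Betti moduli space
$\MB$ of irreducible local systems on the complement of the marked points, with
the corresponding local monodromies. The non-abelian Hodge and Riemann--Hilbert
correspondences compose to a transcendental homeomorphism
$\psi\colon\MDol\to\MB$. Each surface has a natural map defined near infinity:
the Hitchin map $H$ to an affine line $\mathcal{H}$, and Simpson's map $S$ to
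the body $\Dual$ of the dual boundary complex. The Geometric P=W conjecture
predicts that $\psi$ matches these two maps up to homotopy. The purpose of this
paper is to give a simple proof of the following.

\begin{theorem}\label{thm:main}
Consider rank $3$ tame harmonic bundles on $\C P^1\setminus\{0,1,\infty\}$,
with any parabolic weights as in Section~\ref{sec:basic}. For all sufficiently
large $R$ there is a homotopy equivalence $b$ for which the diagram
\begin{equation}\label{diagram:PW}
\begin{tikzcd}
\MDol\setminus H^{-1}(B_R(0)) \arrow{r}{\psi} \arrow[swap]{d}{H} &
\MB\setminus\psi(H^{-1}(B_R(0))) \arrow{d}{S} \\
\mathcal{H}\setminus B_R(0) \arrow{r}{b} & \Dual
\end{tikzcd}
\end{equation}
commutes up to homotopy. Here $B_R(0)$ is the open disc of radius $R$.
\end{theorem}

For the weights $(-\frac13,0,\frac13)$ at each puncture, this is the main
theorem of M.~Eper and Sz.~Szab\'o~\cite[Theorem~1.1]{ES}. We also extend it to
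Higgs fields with generic non-nilpotent residues (Theorem~\ref{thm:residues}).
One step of the proof is the following known description of the boundary, due
to P.~Etingof, A.~Oblomkov and E.~Rains~\cite[Proposition~6.6]{EOR} and
reproved in~\cite[Theorem~1.2]{ES}. We include its short proof.

\begin{theorem}\label{thm:secondary}
The character variety has a compactification, smooth along the boundary, whose
boundary is an irreducible nodal cubic curve. The space $\Dual$ is homotopy
equivalent to $S^1$.
\end{theorem}

Let us place Theorem~\ref{thm:main} in context. The cohomological P=W
conjecture of M.~de~Cataldo, T.~Hausel and L.~Migliorini~\cite{dCHM}, now a
theorem~\cite{HMMS,MS}, compares the perverse filtration of the Hitchin map
with the weight filtration of the character variety. Its geometric version is
due to L.~Katzarkov, A.~Noll, P.~Pandit and
C.~Simpson~\cite[Conjecture~1.1]{KNPS}, \cite[Conjecture~11.1]{Sim16}.
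It was proved by Szab\'o~\cite{Sz} for Painlev\'e~VI, by A.~N\'emethi and
Szab\'o~\cite{NS} in all Painlev\'e cases, and by M.~Mauri, E.~Mazzon and
M.~Stevenson~\cite{MMS} in rank one and, for type $A$, in genus one.
The proof of Eper and Szab\'o rests on the asymptotics of large solutions of
Hitchin's equations~\cite{Moc,MocSz}, from which they derive WKB expansions of
trace functions, sector by sector. Recently P.~Huang and T.~Su~\cite{HS} proved
a form of the conjecture for all reductive groups and all curves, by recovering
the Hitchin coefficients from the growth of regular functions on the character
variety. On punctured curves they assume that the local monodromies are
generic. Thus their theorem covers the generic case of the results below, but
not the weights of~\cite{ES}; see Section~\ref{sec:choices}.

Our proof needs no information on harmonic metrics. Let $U_R$ be the upper left
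corner of~\eqref{diagram:PW}. The two observations are these.
\begin{enumerate}
\item Rotating the Higgs field shows that $U_R$ is a torus bundle whose
monodromy $g$ satisfies $1+g+g^2=0$ on first homology. Hence \emph{every} map
$U_R\to S^1$ is homotopic to $(H/|H|)^k$ for some $k\in\Z$.
\item Arbitrarily close to the Betti boundary there is a loop which $S$ sends
once around $\Dual$. Hence $k=\pm1$ for the map $S\circ\psi$.
\end{enumerate}

The idea of comparing the two maps in the first cohomology of the $3$-manifold
at infinity belongs to N\'emethi and Szab\'o~\cite[Section~5]{NS}, whose rank
$2$ argument is the closest predecessor of ours. They study this manifold
through compactifications of both spaces and plumbing calculus. Their idea is
also used in~\cite[Proposition~6.1]{ES}, to obtain criteria which are then
examined by WKB analysis. Our contribution is to show that this analysis can be
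omitted, that no compactification of $\MDol$ and no plumbing calculus is needed
in its place, and that reducible representations do not obstruct the argument.
The order $3$ symmetry in~(1) is well known (see for instance~\cite{Gro}), and
(2) is a standard property of normal crossing curves. The method says nothing
about the asymptotic expansions found in~\cite{ES}.

Section~\ref{sec:prep} fixes the definitions. Section~\ref{sec:Betti} treats
the Betti side, proving Theorem~\ref{thm:secondary} and constructing the loop
of~(2). Section~\ref{sec:Dol} computes the monodromy of~(1). In
Section~\ref{sec:proof} we check that $\psi$ matches the two neighbourhoods of
infinity, and conclude.

\section{Preparatory material}\label{sec:prep}

\subsection{The moduli spaces}\label{sec:basic}

Let $D=0+1+\infty$ and $L=K_{\C P^1}(D)\cong\mathcal{O}(1)$, and put
$\varepsilon=e^{2\pi i/3}$. All varieties carry the classical topology. For
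each $P\in D$ fix real weights
\[
\alpha_P^1<\alpha_P^2<\alpha_P^3<\alpha_P^1+1,
\qquad\text{such that}\quad d=-\sum_{P,j}\alpha_P^j\in\Z .
\]
The numbers $c_P^j=e^{-2\pi i\alpha_P^j}$, $j=1,2,3$, are then distinct for
each $P$.

\begin{defn}
The Dolbeault space $\MDol$ is the moduli space of $\alpha$-stable triples
consisting of a holomorphic bundle $\mathcal{E}$ of rank $3$ and degree $d$ on
$\C P^1$, a full flag in $\mathcal{E}|_P$ for each $P\in D$, and a Higgs field
$\theta\colon\mathcal{E}\to\mathcal{E}\otimes L$ whose residues preserve the
flags and vanish on their graded pieces.
\end{defn}

Stability is the usual slope inequality for proper nonzero $\theta$-invariant
subbundles. The Higgs bundles that we will meet have no such subbundles.

\begin{defn}
The character variety $V$ is the affine variety of conjugacy classes of
semisimple representations
$\pi_1(\C P^1\setminus D)\to\operatorname{GL}(3,\C)$ whose monodromy around $P$
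has eigenvalues $c_P^1,c_P^2,c_P^3$. We write $F\subset V$ for the set of
reducible ones. The Betti space is $\MB=V\setminus F$.
\end{defn}

The next result is needed already to state the conjecture. It is all that we
will use about $\psi$.

\begin{theorem}[\cite{Sim90,Kon,BB}]\label{thm:NAH}
Taking the monodromy of the flat connection associated with the harmonic metric
defines a homeomorphism $\psi\colon\MDol\to\MB$.
\end{theorem}

\subsection{Choice of parameters}\label{sec:choices}

We impose no further condition on the weights. If they sum to zero at each
puncture, we get the moduli spaces for $\operatorname{SL}(3,\C)$. For generic
weights $F$ is empty. This fails for the weights $(-\frac13,0,\frac13)$
of~\cite{ES}, since all three local monodromies may then be taken equal to
$\operatorname{diag}(1,\varepsilon,\varepsilon^2)$. The only extra work caused
by $F$ is Lemma~\ref{lem:reducible} and the last paragraph of the proof of
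Lemma~\ref{lem:ends}.

\subsection{The Hitchin fibration}

The $k$-th characteristic coefficient of $\theta$ is a section of
$L^{k}\cong\mathcal{O}(k)$. It vanishes at the three points of $D$, because the
residues are nilpotent. So it is zero for $k=1,2$, and for $k=3$ it is a
multiple of the section $q=z^{-2}(z-1)^{-2}\,\mathrm{d}z^{\otimes3}$ of $L^3$,
whose divisor is $D$. With $\zeta$ the tautological section on the total space
of $L$, we get
\[
\det(\zeta-\theta)=\zeta^3-H(\mathcal{E},\theta)\,q .
\]
This defines the Hitchin map $H\colon\MDol\to\mathcal{H}=\C$. The group
$\C^\times$ acts on $\MDol$ by scaling $\theta$, and
$H(\tau\cdot m)=\tau^3H(m)$. For $R>0$ we set
\[
U_R=\{|H|\geq R\}\subset\MDol,\qquad h=H/|H|\colon U_R\to S^1 .
\]

We recall the spectral correspondence~\cite[Proposition~3.6]{BNR}. Suppose that
a characteristic polynomial cuts out a smooth connected curve $\Sigma$ in the
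total space of $L$, with projection $p\colon\Sigma\to\C P^1$. Then
$\mathcal{L}\mapsto(p_*\mathcal{L},\zeta)$ is a bijection from isomorphism
classes of line bundles on $\Sigma$ to isomorphism classes of pairs
$(\mathcal{E},\theta)$ with this characteristic polynomial.

\subsection{Simpson's map}\label{sec:Simpson}

Fix any projective compactification $\widetilde{V}$ of the surface $V$ which is
smooth along $D_B=\widetilde{V}\setminus V$, and for which $D_B=\bigcup C_i$ is
a simple normal crossing curve whose components meet pairwise in at most one
point. We call such a compactification \emph{good}. The graph $\Dual$ has a
vertex $v_i$ for each $C_i$, and an edge $[v_i,v_j]$ whenever $C_i$ meets
$C_j$.

Choose open sets $N_i\supset C_i$ in $\widetilde{V}$ such that no three of them
meet, and two meet only if the corresponding curves do. Let $(\phi_i)$ be a
partition of unity on $N^*=\bigcup N_i\setminus D_B$ subordinate to the sets
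$N_i\setminus D_B$. Simpson's map is
\[
S=\sum_i\phi_i\,v_i\colon N^*\to\Dual .
\]
We prove Theorem~\ref{thm:main} for all of these choices. The inclusion
$\psi(U_R)\subset N^*$ for large $R$, which is implicit in~\eqref{diagram:PW},
will follow from Lemma~\ref{lem:ends}.

\section{Description of the Betti moduli space}\label{sec:Betti}

\subsection{The trace coordinates}

A representation is a pair of matrices $(A,B)$, the three local monodromies
being $A$, $B$ and $(AB)^{-1}$. Multiplying $A$ and $B$ by fixed scalars
replaces $V$ by an isomorphic variety, so we may assume $\det A=\det B=1$.
Prescribing the eigenvalues then amounts to prescribing the six traces
\begin{equation}\label{eq:six}
\tr A^{\pm1},\qquad\tr B^{\pm1},\qquad\tr(AB)^{\pm1}.
\end{equation}
As in~\cite{ES}, we use the coordinates
\[
X=\tr(AB^{-1}),\qquad Y=\tr(A^{-1}B),\qquad Z=\tr(ABA^{-1}B^{-1})
\]
and S.~Lawton's presentation of the invariants of two
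matrices~\cite[Section~4]{Law}. It states that these nine traces identify
$\operatorname{SL}(3,\C)^2/\!/\operatorname{SL}(3,\C)$ with a hypersurface
$Z^2-\mathsf{P}Z+\mathsf{Q}=0$ in $\C^9$. Here $\mathsf{P}$ and $\mathsf{Q}$
are explicit polynomials in $X$, $Y$ and the traces~\eqref{eq:six}, and their
parts of highest degree in $(X,Y)$ are $XY$ and $X^3+Y^3$ respectively.
Therefore $V\subset\C^3$ is a cubic surface
\begin{equation}\label{eq:cubic}
X^3+Y^3-XYZ+Z^2+Z\,\ell(X,Y)+r(X,Y)=0,
\end{equation}
where $\deg\ell\leq1$ and $\deg r\leq2$.

\subsection{Topology of the compactifying divisor}

\begin{proof}[Proof of Theorem~\ref{thm:secondary}]
Let $\overline{V}\subset\C P^3$ be the closure of $V$, and let $T$ be the
homogenizing coordinate. The plane $T=0$ cuts out the irreducible curve
\[
C=\{X^3+Y^3=XYZ\},
\]
whose only singularity is a node at $[0:0:1]$. The surface $\overline{V}$ is
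smooth at the smooth points of $C$. It is also smooth at the node, where the
$T$-derivative of the homogenization of~\eqref{eq:cubic} equals $1$, owing to
the term $Z^2$.

Blow up the node, and then one of the two resulting crossing points. This gives
a good compactification whose dual graph is a triangle. Any two good
compactifications are connected by blow-ups of boundary points and their
inverses. Such a blow-up subdivides an edge of the graph or attaches a leaf to
it, so the homotopy type is always that of $S^1$.
\end{proof}

\begin{lemma}\label{lem:loop}
For every open neighbourhood $W$ of $D_B$ in $\widetilde{V}$ there is a loop
$\gamma$ in $W\cap N^*$ such that $S\circ\gamma$ generates
$H_1(\Dual,\Z)\cong\Z$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be the vertices of the unique cycle of the graph, in cyclic
order. Choose a path $\gamma_i$ in $C_i$ from $C_{i-1}\cap C_i$ to
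$C_i\cap C_{i+1}$, and set $\gamma=\gamma_1*\dots*\gamma_n$. As $D_B$ has real
codimension $2$, after a small perturbation the loop $\gamma$ avoids $D_B$,
while $\gamma_i$ still lies in $W\cap N_i$.

The map $S$ sends $N_i\cap N^*$ into the union of the edges at $v_i$, which is
a tree. It sends $N_i\cap N_{i+1}\cap N^*$ into the edge $[v_i,v_{i+1}]$. So
$S\circ\gamma_i$ runs inside this tree from a point of $[v_{i-1},v_i]$ to a
point of $[v_i,v_{i+1}]$. It is thus homotopic, with fixed endpoints, to the
path joining these points through $v_i$ along the two edges. Hence
$S\circ\gamma$ is homotopic to the cycle.
\end{proof}

\begin{remark}
In~\cite{ES} the node is blown up only once, and $S$ is defined by three open
sets with empty triple intersection, arranged cyclically along the boundary.
The proof of Lemma~\ref{lem:loop}, and with it that of Theorem~\ref{thm:main},
applies equally to this cover: one cuts a loop going around the boundary into
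three paths, one in each set.
\end{remark}

\subsection{The reducible representations}

\begin{lemma}\label{lem:reducible}
The set $F$ is finite. Each $x\in F$ has arbitrarily small open neighbourhoods
$W\subset V$ such that $W\setminus\{x\}$ is connected and has finite
fundamental group.
\end{lemma}

\begin{proof}
A point of $F$ is a sum of irreducible representations of rank at most $2$. By
the Fricke--Vogt theorem (see~\cite{Gol}), such a summand is determined by the
traces and determinants of $A$, $B$ and $AB$ on it. The prescribed eigenvalues
leave finitely many possibilities for these.

The singular locus of $\overline{V}$ is projective and misses the plane $T=0$,
so it is finite. Moreover $\overline{V}$ is not a cone: the vertex would lie
off this plane, and the line joining it to the node of $C$ would consist of
singular points. A cubic surface with isolated singularities which is not a
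cone has only rational double points~\cite{BW}. So the germ of $V$ at $x$ is
$(\C^2,0)/G$ for a finite, possibly trivial, group
$G\subset\operatorname{SU}(2)$. Take for $W$ the image of a small ball.
\end{proof}

\section{Description of the Dolbeault moduli space near infinity}\label{sec:Dol}

\subsection{The spectral curve and the Jacobian}

The curve $\Sigma=\{\zeta^3=q\}$ is a triple cover of $\C P^1$, totally
ramified over $D$. It is smooth and connected because the zeros of $q$ are
simple, and it has genus $1$ by the Riemann--Hurwitz formula. Let $\sigma$ be
its automorphism $\zeta\mapsto\varepsilon\zeta$.

\begin{lemma}\label{lem:fibre}
The fibre $J=H^{-1}(1)$ is a $2$-torus. The homeomorphism
$g(m)=\varepsilon\cdot m$ of $J$ satisfies $1+g_*+g_*^2=0$ on $H_1(J,\Z)$.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be a line bundle on $\Sigma$. By Riemann--Roch,
$\deg p_*\mathcal{L}=\deg\mathcal{L}-3$. The fibre of $p_*\mathcal{L}$ at
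$P\in D$ is $\C[\zeta]/(\zeta^3)$, with the residue acting as $\zeta$, so there
is exactly one compatible flag. Since $\Sigma$ is irreducible, there is no
proper nonzero invariant subbundle, and stability is automatic. The spectral
correspondence therefore gives a bijection $\Pic^{d+3}(\Sigma)\to J$. It is
continuous, being induced by the direct image of a Poincar\'e bundle. It is a
homeomorphism because its source is compact.

We have $(p_*\mathcal{L},\varepsilon\zeta)\cong(p_*\sigma_*\mathcal{L},\zeta)$,
so $g$ corresponds to $\sigma_*$. Every divisor $\Delta$ on $\Sigma$ satisfies
$\Delta+\sigma\Delta+\sigma^2\Delta=p^*p_*\Delta$. Hence the map
\[
\mathcal{L}\longmapsto
\mathcal{L}\otimes\sigma_*\mathcal{L}\otimes\sigma_*^2\mathcal{L}
\cong p^*\mathcal{O}(d+3)
\]
is constant on $\Pic^{d+3}(\Sigma)$. On first homology it induces
$1+g_*+g_*^2$, once the components of $\Pic(\Sigma)$ are identified by
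translations.
\end{proof}

\subsection{Homology near infinity}

\begin{prop}\label{prop:Dol}
Let $R>0$.
\begin{itemize}
\item[i)] The set $\{|H|=R\}$ is compact, and $U_R$ is a connected manifold
with boundary. For $R'\geq R$ the inclusion $U_{R'}\subset U_R$ is a homotopy
equivalence.
\item[ii)] The map $h_*\colon H_1(U_R,\Z)\to H_1(S^1,\Z)=\Z$ is surjective and
has finite kernel.
\end{itemize}
\end{prop}

\begin{proof}
Let $M=\{|H|=1\}$. The map
\[
J\times[0,1]\to M,\qquad(m,s)\mapsto e^{2\pi is/3}\cdot m
\]
is surjective, and the only identifications it makes are
$(m,1)\sim(g(m),0)$. So $M$ is the mapping torus of $g$, and $H=e^{2\pi is}$ is
its projection to the circle. Scaling by positive reals identifies $U_R$ with
$M\times[R^{1/3},\infty)$. This proves~i), and gives the exact sequence of the
mapping torus
\[
H_1(J,\Z)\xrightarrow{\,1-g_*\,}H_1(J,\Z)\longrightarrow H_1(U_R,\Z)
\xrightarrow{\;h_*\;}\Z\longrightarrow0 .
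\]
By Lemma~\ref{lem:fibre} we have $(1-g_*)(2+g_*)=3$. The cokernel of $1-g_*$ is
therefore finite, which proves~ii).
\end{proof}

\section{Proof of the Geometric P=W conjecture}\label{sec:proof}

\subsection{Matching the neighbourhoods of infinity}

\begin{lemma}\label{lem:ends}
Every neighbourhood of $D_B$ in $\widetilde{V}$ contains $\psi(U_R)$ for all
large $R$. Conversely, each $\psi(U_R)$ contains $W\setminus D_B$ for some open
neighbourhood $W$ of $D_B$.
\end{lemma}

\begin{proof}
Identify $\MDol$ with the open set $\MB\subset\widetilde{V}$ by $\psi$. The
closures of the $U_R$ in $\widetilde{V}$ are nested, compact and connected, so
their intersection is nonempty and connected. It is disjoint from $\MB$,
because the $U_R$ are closed in $\MB$ and have no common point. Hence it lies
in one connected component $E$ of $\widetilde{V}\setminus\MB=D_B\cup F$. Either
$E=D_B$, or $E$ is a point of $F$. We prove both assertions with $E$ in place
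of $D_B$, and then exclude the second case.

By compactness, every neighbourhood of $E$ contains $U_R$ for all large $R$.
Conversely, fix $R$. Choose an open neighbourhood $W$ of $E$, disjoint from the
compact set $\{|H|=R\}$, such that $W\setminus E$ is connected and contained in
$\MB$. If $E=D_B$, any small connected neighbourhood will do, since a curve
does not disconnect a smooth complex surface. If $E$ is a point, take $W$ from
Lemma~\ref{lem:reducible}. The set $W\setminus E$ contains $U_{R'}$ for some
$R'>R$, and $|H|-R$ has no zero on it. So this function is positive there, and
\[
U_{R'}\subset W\setminus E\subset U_R .
\]

The composite inclusion is a homotopy equivalence, so $H_1(W\setminus E,\Z)$
surjects onto $H_1(U_R,\Z)$. The latter group is infinite by
Proposition~\ref{prop:Dol}. If $E$ were a point, the former would be finite by
the choice of $W$. Thus $E=D_B$.
\end{proof}

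\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

By Lemma~\ref{lem:ends}, for large $R$ the map $S$ is defined on $\psi(U_R)$.
By Theorem~\ref{thm:secondary} there is a homotopy equivalence
$e\colon\Dual\to S^1$; let $e'$ be a homotopy inverse. Consider
\[
f=e\circ S\circ\psi\colon U_R\to S^1 .
\]
The homomorphism $f_*\colon H_1(U_R,\Z)\to\Z$ vanishes on every finite
subgroup. By Proposition~\ref{prop:Dol} it follows that $f_*=k\,h_*$ for some
$k\in\Z$. By Lemmas~\ref{lem:ends} and~\ref{lem:loop}, $\psi(U_R)$ contains a
loop which $e\circ S$ maps to a generator. So $f_*$ is surjective, and
$k=\pm1$.

The pointwise quotient $f/h^{k}\colon U_R\to S^1$ is trivial on the fundamental
group. It therefore lifts to $\mathbb{R}$, and $f$ is homotopic to $h^k$. Now
\[
b\colon\mathcal{H}\setminus B_R(0)\to\Dual,\qquad
b(t)=e'\bigl((t/|t|)^{k}\bigr)
\]
is a homotopy equivalence, and
$S\circ\psi\simeq e'\circ f\simeq e'\circ h^k=b\circ H$.\qed

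\subsection{Non-nilpotent residues}

This section is a complement, and is not used above. Fix $\lambda_P^j\in\C$
with $\sum_{P,j}\lambda_P^j=0$. In the definition of $\MDol$, let the residue
at $P$ now act on the $j$-th graded piece by $\lambda_P^j$. The monodromy
eigenvalues $c_P^j$ are determined by $\alpha$ and $\lambda$ through Simpson's
table~\cite{Sim90}. Call $(\alpha,\lambda)$ \emph{generic} if these eigenvalues
are distinct at each puncture and $F=\emptyset$. The filtrations on the local
systems are then determined by the monodromy, their stability is automatic, and
Theorem~\ref{thm:NAH} holds as stated~\cite{BB}.

The characteristic coefficients of $\theta$ have prescribed values on $D$.
Therefore
\[
\det(\zeta-\theta)=\zeta^3+a_1\zeta^2+a_2\zeta+a_3-H(\mathcal{E},\theta)\,q
\]
with fixed sections $a_k$ of $L^k$, and this defines the Hitchin map $H$.

\begin{theorem}\label{thm:residues}
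The conclusion of Theorem~\ref{thm:main} holds for all generic
$(\alpha,\lambda)$.
\end{theorem}

\begin{proof}
Section~\ref{sec:Betti} is valid for any eigenvalues, and the Dolbeault space
enters Lemma~\ref{lem:ends} and Section~\ref{sec:end} only through
Proposition~\ref{prop:Dol}. So it suffices to prove that proposition for large
$R$. The curves
\[
\Sigma_s=\{\zeta^3+sa_1\zeta^2+s^2a_2\zeta+s^3a_3=q\},\qquad|s|\leq R^{-1/3},
\]
form a smooth family when $R$ is large, since $\Sigma_0=\Sigma$. The tori
$\Pic^{d+3}(\Sigma_s)$ form a topologically trivial bundle $\mathcal{J}$ over
this disc. The symmetry $(s,\zeta)\mapsto(\varepsilon s,\varepsilon\zeta)$
induces an action of $\Z/3\Z$ on $\mathcal{J}$, generated by $g$ on the central
fibre.

For $s\neq0$, the invariant map $(s,\zeta)\mapsto\zeta/s$ identifies $\Sigma_s$
with the spectral curve over $H=s^{-3}$. As in Lemma~\ref{lem:fibre}, stability
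is automatic and the flags are unique. Indeed, the fibre of $p_*\mathcal{L}$ at
$P$ is the cyclic module $\C[\zeta]/\prod_j(\zeta-\lambda_P^j)$, which has
exactly one invariant flag with the eigenvalues in a given order. The spectral
correspondence thus gives a continuous bijection
\[
(\mathcal{J}|_{s\neq0})/(\Z/3\Z)\longrightarrow U_R
\]
over $\mathcal{H}\setminus B_R(0)$. It is a homeomorphism, as its source is
proper over this base. So $U_R$ is a torus bundle over
$\mathcal{H}\setminus B_R(0)$ with monodromy $g_*^{\pm1}$ on first homology.
Part~i) of Proposition~\ref{prop:Dol} follows at once, and part~ii) follows
from the same exact sequence as before.
\end{proof}

\end{document}
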